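\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\MD}{\mathsf{L}}
\newcommand{\Lt}{\widetilde{\mathsf{L}}}
\newcommand{\Pb}{\overline{\Pi}}
\newcommand{\dt}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{\tilde\phi}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\title{Sharp Concentration Rates for Gibbs Measures\\ with Estimated Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the loss in a Gibbs posterior is estimated from $m$ pseudo-observations, pseudo-marginal MCMC samples from a perturbed target. Frazier, Knoblauch, Jewson and Drovandi bounded its excess loss by essentially $\min\{m,n\}^{-1/2}$, for $n$ observations and one choice of learning rate. For bounded losses we prove faster rates, allow any learning rate $\omega\ge1$, and give matching lower bounds. In regular models the parameter concentrates at rate $n^{-1/2}+\omega^{-1/2}+\omega/m$. Unless an explicit gradient vanishes, the critical number of simulations at $\omega=n$ is $n^{3/2}$, both for root-$n$ concentration and for convergence in total variation. For kernel scores we determine the worst-case rate, up to constants, for all $m$, $n$, $\omega$ and every level $\Delta$ of misspecification. The root-$n$ rate is guaranteed exactly when $m\gtrsim n+\Delta n^{3/2}$, whereas for $\Delta=0$ and $\omega=n$ the threshold for consistency is only $\sqrt n$.
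\end{abstract}

\noindent\textbf{Keywords:} Generalised Bayes, Pseudo-marginal MCMC, Posterior concentration.

\section{Introduction}

Gibbs posteriors update a prior through a loss function \citep{bissiri}, and the loss can be chosen to protect inferences against misspecification. Two common choices are the $\beta$-divergence \citep{basu} and the maximum mean discrepancy, or MMD \citep{park,cherief}. Both involve integrals against the model, which are usually estimated by simulation. A pseudo-marginal sampler \citep{andrieu} run with such an estimate converges to an \emph{implicit target} that differs from the intended posterior. The user therefore needs to know how many simulations keep this difference harmless.

\citet[Theorem 1]{frazier} proved a concentration theorem for the implicit target. With $n$ observations, $m$ simulations per iteration and a learning rate of order $\min\{m,n\}^{1/2}$, it bounds the excess loss in both examples by any sequence of larger order than $\min\{m,n\}^{-1/2}$. They conclude that $m$ should grow in proportion to $n$. In a regular model, however, the bound locates the parameter only to within $\min\{m,n\}^{-1/4}$. It does not cover the usual learning rate $\omega=n$, and it comes with no lower bound.

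We determine the rate. In regular models the best learning rate gives an excess loss of order $n^{-1}+m^{-2/3}$, so that simulation stops mattering at $m\asymp n^{3/2}$. With $m=\omega=n$ the implicit target can be inconsistent, even in a correctly specified normal model. Kernel scores behave better when the model is close to the truth, and for them we obtain one formula that is sharp for all $m$, $n$, $\omega$ and all levels of misspecification.

Section \ref{sec:setup} fixes the setting and reviews earlier work. Section \ref{sec:general} treats general losses and Section \ref{sec:kernel} treats kernel scores. Section \ref{sec:app} works out the consequences for the two examples. All proofs are in the appendix.

\section{Setup and Motivation}\label{sec:setup}

We observe $y_{1:n}\sim P_0$, and we have a model $\{P_\theta:\theta\in\Theta\}$, a prior $\Pi$ and a loss $\MD_n(\theta)$. The expected loss $\MD=\E_0\MD_n$ is minimised at $\theta_0$, and $R(\theta)=\MD(\theta)-\MD(\theta_0)$ is the excess loss. We write $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. The positive constants $c,C$, and those implicit in $O(\cdot)$, $\lesssim$ and $\asymp$, do not depend on $m$, $n$, $\omega$, $\theta$ or the data. In asymptotic statements $n\to\infty$, and $m$ and $\omega$ may depend on $n$.

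\subsection{Exact and Implicit Posteriors}

Let $\omega\ge1$, and let $\MD_{m,n}(\theta)$ estimate $\MD_n(\theta)$ from independent draws $u_1,\dots,u_m$ of $P_\theta$. The exact posterior and the implicit target are
\[
\Pi_n(\dt\theta)\propto e^{-\omega\MD_n(\theta)}\Pi(\dt\theta),\qquad
\Pb(\dt\theta)\propto W(\theta)\Pi(\dt\theta),\qquad
W(\theta)=\E_{u_{1:m}}e^{-\omega\MD_{m,n}(\theta)} .
\]
Thus $\Pb$ is the Gibbs measure of the effective loss $\Lt=-\omega^{-1}\log W$. Its behaviour is governed by
\[
t=\omega/m .
\]
We consider losses that are estimated by a V- or U-statistic of fixed degree $r\le m$:
\begin{equation}\label{eq:class}
\MD_{m,n}(\theta)=a_n(\theta)+\frac1{|\mathcal I|}\sum_{j\in\mathcal I}h_\theta(u_{j_1},\dots,u_{j_r}),\qquad
\MD_n(\theta)=a_n(\theta)+\int h_\theta\,\dt P_\theta^{\otimes r}.
\end{equation}
Here $\mathcal I$ is either $\{1,\dots,m\}^r$ or its subset of tuples with distinct entries. The function $h_\theta$ is symmetric, and both $a_n$ and $h_\theta$ may depend on the data. The asymptotic variance of the estimator is
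\[
\sigma_n^2(\theta)=r^2\Var\bigl\{\E[h_\theta(u_1,\dots,u_r)\mid u_1]\bigr\}.
\]

\subsection{Running Examples}

\paragraph{$\beta$-divergences.} Let $P_\theta$ have density $p_\theta$. For $\beta>0$, take $r=1$, $h_\theta=p_\theta^\beta$ and $a_n(\theta)=-(1+1/\beta)n^{-1}\sum_ip_\theta(y_i)^\beta$. Then $\sigma_n^2(\theta)=\Var_{P_\theta}(p_\theta^\beta)$.

\paragraph{Kernel scores.} Let $k(u,u')=\langle\phi(u),\phi(u')\rangle$, where $\phi$ is a measurable map into a separable Hilbert space $\mathcal H$. Write $\mu_Q$ and $\Sigma_Q$ for the mean and covariance operator of $\phi$ under $Q$, abbreviated to $\mu_\theta,\Sigma_\theta$ when $Q=P_\theta$. Put $\hat\mu_n=n^{-1}\sum_i\phi(y_i)$, and take $r=2$, $a_n=0$ and $h_\theta(u,u')=\langle\phi(u)-\hat\mu_n,\phi(u')-\hat\mu_n\rangle$. Then $\MD_n(\theta)=\|\mu_\theta-\hat\mu_n\|^2$ is the squared MMD. The V-statistic
\begin{equation}\label{eq:mmd}
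\MD_{m,n}(\theta)=\Bigl\|\frac1m\sum_{j=1}^m\phi(u_j)-\hat\mu_n\Bigr\|^2
\end{equation}
is the estimator of \citet{frazier}, up to a term free of $\theta$. The U-statistic is the unbiased version used by \citet{pacchiardi}.

\subsection{Research Gap}

We address two questions.
\begin{itemize}
\item[\textbf{C.1}] At what rate does $\Pb$ concentrate for a general learning rate, and when is it close to $\Pi_n$? The answer depends on how $\sigma_n^2$ \emph{varies} near $\theta_0$, because a constant added to $\Lt$ does not change $\Pb$.
\item[\textbf{C.2}] What happens for kernel scores, where $\sigma_n^2$ is almost flat at $\theta_0$ if the model is almost correct? Here $\Pb$ can concentrate even as $t\to\infty$, where an expansion in powers of $t$ is of no use.
\end{itemize}

The closest results since \citet{frazier} concern total variation. For Monte Carlo averages, \citet[Theorem 1]{lu} show that $\TV(\Pb,\Pi_n)=O(\omega^2/m)$, so that $m\gg n^2$ suffices when $\omega=n$. They also construct a signed correction for which $m\gg n^{3/2}$ suffices. \citet[Theorem 1]{zhaoa} obtain the order $\omega^2/m$, up to logarithms, for uncorrected minibatch averages, and \citet{zhaob} study subsampled moment criteria. Using Lipschitz continuity in $\theta$, we reduce $\omega^2/m$ to $\omega^{3/2}/m$ in regular models, with no correction, and we show that the resulting threshold is exact. We also prove asymptotic normality of $\Pb$ as $m$ and $n$ grow together, which \citet{pacchiardi} left for future work.

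It is well known that the variance is the leading term in the bias of an exponentiated estimate \citep{ceperley}, and \citet{lu} also use a cumulant expansion. What we need for C.1 is an expansion whose remainder is small in Lipschitz norm.

\section{Noisy MCMC at a general learning rate}\label{sec:general}

\subsection{Maintained assumptions}

Fix $K\ge1$ and let $\rho(\theta,\theta')=\TV(P_\theta,P_{\theta'})+\|h_\theta-h_{\theta'}\|_\infty$.

\begin{assumption}\label{ass:1}
The loss has the form \eqref{eq:class} with $|h_\theta|\le K$. There are $\alpha\in[0,1)$ and $K'$ such that $\rho(\theta,\theta_0)\le K'R(\theta)^\alpha$ for all $\theta$.
\end{assumption}

The second condition is automatic for $\alpha=0$ (with $0^0=1$), and regular models have $\alpha=1/2$. Nothing is required of $\Theta$ or of the dependence in the data. For lower bounds we turn to parametric models. When $\Theta\subset\mathbb R^d$ we always write $s=\|\theta-\theta_0\|$.

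\begin{assumption}\label{ass:2}
$\Theta\subset\mathbb R^d$ contains the ball $\{s\le1/K\}$, $\alpha>0$, and the following hold.
\newline(i) The prior density is at most $K$, and is at least $1/K$ on that ball.
\newline(ii) $s^{1/\alpha}/K\le R(\theta)\le Ks^{1/\alpha}$.
\newline(iii) $\rho(\theta,\theta_0)\le Ks$, and $|\MD_n(\theta)-\MD_n(\theta_0)-R(\theta)|\le\xi_ns$ for all $\theta$, where $\xi_n=O_P(n^{-1/2})$.
\end{assumption}

\begin{assumption}\label{ass:3}
There are $g\in\mathbb R^d$ and a nondecreasing function $\varsigma$ with $\varsigma(0+)=0$ such that
$|\sigma_n^2(\theta)-\sigma_n^2(\theta_0)-g^\top(\theta-\theta_0)|\le\{\xi_n+\varsigma(s)\}s$.
\end{assumption}

\subsection{Applicability of Assumptions}\label{sec:applic}

Suppose that the data are i.i.d., that $\Theta$ is compact and convex, and that the prior density is continuous and positive. Suppose also that $\theta_0$ is the unique minimiser of $\MD$, lies in the interior and has a nonsingular Hessian, and that $\theta\mapsto p_\theta$ is continuously differentiable in $L^1$. Then all three assumptions hold with $\alpha=1/2$ in the following cases.

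For the $\beta$-divergence, it is enough that $p_\theta^\beta$ and its first two $\theta$-derivatives are uniformly bounded. We take for $\xi_n$ the supremum of $\|\nabla(\MD_n-\MD)\|$, which is $O_P(n^{-1/2})$ by \citet[Example 19.7]{vdv}. The vector $g$ is the gradient of $\Var_{P_\theta}(p_\theta^\beta)$ at $\theta_0$.

For kernel scores, it is enough that $k$ is bounded. With $\mu_0=\E_0\phi(y_1)$ we have
\begin{equation}\label{eq:kernelid}
\begin{split}
\MD_n(\theta)-\MD_n(\theta_0)-R(\theta)&=-2\langle\mu_\theta-\mu_{\theta_0},\hat\mu_n-\mu_0\rangle,\\
\sigma_n^2(\theta)&=4\langle\mu_\theta-\hat\mu_n,\Sigma_\theta(\mu_\theta-\hat\mu_n)\rangle .
\end{split}
\end{equation}
We take $\xi_n=C\|\hat\mu_n-\mu_0\|$, and $g$ is the gradient at $\theta_0$ of the second line with $\mu_0$ in place of $\hat\mu_n$.

\subsection{Main Results}

We measure the concentration of the \emph{exact} posterior by
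$\epsilon^\star=(2/\omega)\log\int e^{\omega R/2}\,\dt\Pi_n$.

\begin{theorem}\label{thm:upper}
Under Assumption \ref{ass:1}, for every data set and all $m\ge r$ and $\omega\ge1$,
\[
\int R\,\dt\Pb\le\frac4\omega\log\int e^{\omega R/4}\,\dt\Pb\le3\epsilon^\star+C\Bigl(\frac\omega m\Bigr)^{1/(1-\alpha)} .
\]
The first term on the right satisfies the following bounds.
\newline(a) If $\Pi(R\le\epsilon)\ge e^{-\omega\epsilon}$ and $\E_0e^{-\omega\{\MD_n(\theta)-\MD(\theta)\}}\le e^{K\omega^2/n}$ for all $\theta$, then $\E_0\epsilon^\star\le4\epsilon+2K\omega/n$.
\newline(b) Under Assumption \ref{ass:2}, $\epsilon^\star\le C\{\omega^{-1}+\xi_n^{1/(1-\alpha)}\}$.
\end{theorem}

Taking $\alpha=0$ and $\omega=\min\{m,n\}^{1/2}$ in (a) recovers the rate of \citet[Theorem 1]{frazier} for this class of losses, under their prior mass condition. Every $\alpha>0$ improves the dependence on $m$. The next result shows that the improved rate is exact.

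\begin{theorem}\label{thm:sharp}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold, and put
$\epsilon_n=\omega^{-\alpha}+(n^{-1/2}+t)^{\alpha/(1-\alpha)}$.
\newline(i) For every $M_n\to\infty$, $\Pb(s>M_n\epsilon_n)\to0$ in probability.
\newline(ii) Let Assumption \ref{ass:3} hold with $g\ne0$. There is a constant $t_1>0$ with the following property. If $t\le t_1$, and either $\omega=O(n^{1/(2-2\alpha)})$ or $t\sqrt n\to\infty$, then $\Pb(s\le c_n\epsilon_n)\to0$ in probability for every $c_n\to0$.
\end{theorem}

The alternative in (ii) leaves out only sequences for which $\epsilon_n\asymp n^{-\alpha/(2-2\alpha)}$, where simulation does not affect the rate. In regular models we can also identify the shape of $\Pb$.

\begin{corollary}\label{cor:bvm}
Let Assumptions \ref{ass:1}--\ref{ass:3} hold with $\alpha=1/2$, let $\omega\le n$, and put $\tau=\omega^{3/2}/m$.
\newline(i) $\TV(\Pb,\Pi_n)=O_P(\tau)$.
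\newline(ii) Let $\omega\to\infty$ and $\tau=O(1)$. Suppose that the law of $\sqrt\omega(\theta-\theta_0)$ under $\Pi_n$ is within $o_P(1)$ in total variation of $N(X_n,H^{-1})$, where $X_n=O_P(1)$ and $H$ is a fixed positive definite matrix. Then its law under $\Pb$ is within $o_P(1)$ of $N(X_n+\frac\tau2H^{-1}g,\,H^{-1})$.
\newline(iii) If $g\ne0$, $t\le t_1$ and $\tau\to\infty$, then $\TV(\Pb,\Pi_n)\to1$ in probability.
\end{corollary}

\subsection{Ramifications}

The implicit target drifts towards parameters at which the loss is estimated less precisely. Raising $\omega$ narrows the posterior but increases this drift. The two effects balance at $\omega=m^{1/(2-\alpha)}$, where the excess loss has order
\[
n^{-1/(2-2\alpha)}+m^{-1/(2-\alpha)} .
\]
The second term is no larger than the first when $m\ge n^{(2-\alpha)/(2-2\alpha)}$. The rule $m\asymp n$ is the limiting case $\alpha=0$, and regular models with $g\neq0$ need $n^{3/2}$. The condition $g\ne0$ cannot be dropped: for the $\beta$-divergence in a location family, $\Lt-\MD_n$ is constant and $\Pb=\Pi_n$.

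\section{Kernel scores with any number of simulations}\label{sec:kernel}

\subsection{Main Results}

Let $\Delta=\|\mu_{\theta_0}-\mu_0\|$ be the MMD from the data distribution to the model. By \eqref{eq:kernelid}, $g=0$ whenever $\Delta=0$, so a finer analysis is needed.

\begin{assumption}\label{ass:4}
The data are i.i.d.\ and $k(u,u)\le K$. Parts (i) and (ii) of Assumption \ref{ass:2} hold with $\alpha=1/2$, and $\KL(P_{\theta_0}\|P_\theta)\le Ks^2$.
\end{assumption}

Recall that $t=\omega/m$, and define
\begin{equation}\label{eq:rate}
\ve(m,n,\omega,\Delta)=\sqrt{\frac{1+t}\omega}+\sqrt{\frac{1+t}n}+\frac{t\Delta}{\sqrt{1+t}}+\frac tm .
\end{equation}

\begin{theorem}\label{thm:kernel}
Let Assumption \ref{ass:4} hold, and estimate the kernel score by the V- or the U-statistic. There is $C=C(K,d)$ such that, for all $m\ge2$, $n\ge1$ and $\omega\ge1$,
\[
\E_0\int\|\theta-\theta_0\|^2\,\dt\Pb\le C\min\{1,\ve(m,n,\omega,\Delta)\}^2 .
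\]
If $\Delta=0$ and $\omega\le n$, then also $\TV(\Pb,\Pi_n)=O_P(\omega/m)$.
\end{theorem}

\begin{theorem}\label{thm:minimax}
There are absolute constants $K$ and $c>0$ with the following property. For all $m\ge2$, $n\ge1$, $\omega\ge1$ and $\Delta\in[0,1]$, there are a kernel, a model, a prior and a data distribution that satisfy Assumption \ref{ass:4} with $d=1$ and $\|\mu_{\theta_0}-\mu_0\|\le\Delta$, and for which the estimator \eqref{eq:mmd} gives
\[
\E_0\int|\theta-\theta_0|^2\,\dt\Pb\ge c\min\{1,\ve(m,n,\omega,\Delta)\}^2 .
\]
\end{theorem}

The first term of \eqref{eq:rate} is at least $m^{-1/2}$. This part of the lower bound holds for every kernel.

\begin{proposition}\label{prop:spread}
Let Assumption \ref{ass:2}(i) hold, and let $\theta\mapsto\log p_\theta(u)+K\|\theta\|^2/2$ be convex on $\{s\le1/K\}$ for every $u$ in a common support. Then for any kernel score, data set, $\omega$ and $x>0$, we have $\Pb(s\le x)\le Cx\sqrt m$.
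\end{proposition}

\subsection{Relation to previous results}

Theorems \ref{thm:kernel} and \ref{thm:minimax} rest on the following formula for the estimator \eqref{eq:mmd}:
\begin{equation}\label{eq:mf}
-\log W(\theta)=\inf_Q\Bigl\{m\KL(Q\|P_\theta)+\omega\|\mu_Q-\hat\mu_n\|^2+\tfrac12\log\det(I+2t\Sigma_Q)\Bigr\}+O\Bigl(\frac{K^2t^2}m\Bigr).
\end{equation}
It holds for all $m$ and $t$ with an absolute constant. The first two terms are those suggested by Sanov's theorem, which \citet{miller} use in a similar way for coarsened posteriors. The determinant is the Gaussian correction familiar from Laplace approximations at fixed $t$ \citep{bolthausen}. See \citet{delgadino} for recent quantitative results with singular interactions, and \citet{eldan} for bounds on mean-field errors by log-determinants. We need an error bound that is two-sided, free of the dimension and uniform as $t\to\infty$. Lemma \ref{lem:mf} obtains it by adding one pseudo-observation at a time, in the spirit of the control representations of \citet{dupuis}.

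\section{Applications}\label{sec:app}

\subsection{The $\beta$-divergence in a normal model}

In this example the restriction $t\le t_1$ can be removed, so that no learning rate avoids the threshold.

\begin{corollary}\label{cor:normal}
Let $P_\theta=N(0,\theta^2)$ with the uniform prior on $[1/2,2]$, let the data be i.i.d.\ $N(0,1)$, and use the $\beta$-divergence with any $\beta>0$.
\newline(i) If $m=O(\omega)$, then $\Pb(|\theta-1|\le c_n)\to0$ in probability for every $c_n\to0$. In particular, $\Pb$ is inconsistent when $\omega=n$ and $m=O(n)$.
\newline(ii) If $m=o(n^{3/2})$, then $\Pb(|\theta-1|\le Mn^{-1/2})\to0$ in probability for every $M$ and every sequence $\omega\ge1$. If $m\gtrsim n^{3/2}$, then $\omega=n$ gives the root-$n$ rate.
\end{corollary}

\subsection{The maximum mean discrepancy}

Minimising \eqref{eq:rate} over $\omega$ gives
\[
\inf_{\omega\ge1}\ve\asymp n^{-1/2}+m^{-1/2}+(\Delta/m)^{1/3}\qquad(0\le\Delta\le1),
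\]
attained at $\omega=\min\{m,(m/\Delta)^{2/3}\}$. The root-$n$ rate can therefore be guaranteed if and only if $m\gtrsim n+\Delta n^{3/2}$, and in that case $\omega=n$ attains it.

For a correctly specified model and $\omega=n$, the rate is $n^{-1/2}+m^{-1/2}+n/m^2$. The implicit target is consistent for every bounded kernel satisfying Assumption \ref{ass:4} once $m\gg\sqrt n$. The example that forces the term $n/m^2$ is itself correctly specified, so no smaller threshold works uniformly. For $n^{2/3}\lesssim m\lesssim n$ the rate is exactly $m^{-1/2}$ in every model that also satisfies the condition of Proposition \ref{prop:spread}.

\section{Discussion}

At the usual learning rate, the number of pseudo-observations needed for root-$n$ concentration is $n^{3/2}$ when the variance of the estimated loss has a nonzero gradient at $\theta_0$, and $n$ for a correctly specified kernel score. Since robust losses are used when misspecification is expected, this strengthens the case for exact methods such as the zig-zag sampler of \citet{frazier}.

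Our results have three limitations. We assume that $h_\theta$ is bounded, whereas \citet{frazier} also allow some unbounded losses. Theorem \ref{thm:minimax} is a worst-case statement whose examples depend on $(m,n,\omega,\Delta)$, and a fixed smooth kernel may do better than the term $t/m$. Finally, we study the target of the Markov chain and not its mixing time.

\appendix
\section{Proofs of Main Results}

\subsection{Lemmas}

\begin{lemma}\label{lem:exp}
Let \eqref{eq:class} hold with $|h_\theta|\le K$. There are $t_0\in(0,1]$ and $C$, depending only on $K$ and $r$, such that for $t\le t_0$ we have $\Lt=\MD_n-\frac t2\sigma_n^2+\mathcal E$, where
\[
|\sigma_n^2(\theta)-\sigma_n^2(\theta')|\le C\rho(\theta,\theta'),\qquad
|\mathcal E(\theta)-\mathcal E(\theta')|\le C(t^2+m^{-1})\rho(\theta,\theta').
\]
\end{lemma}

\begin{proof}
For a probability measure $P$ and a symmetric $h$ with $|h|\le3K$, let $\kappa_\ell(P,h)$ be the $\ell$th cumulant of the average in \eqref{eq:class}, and let $\sigma^2(P,h)$ be its asymptotic variance.

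\emph{Step 1: uniform bounds.} A dependency graph for a family of random variables is a graph on its index set such that disjoint subfamilies joined by no edge are independent. If $N$ variables bounded by $A$ have a dependency graph of maximum degree $D$, then the $\ell$th cumulant of their sum is at most $2^{\ell-1}\ell^{\ell-2}N(D+1)^{\ell-1}A^\ell$ in absolute value \citep[Chapter 9]{fmn}. Join two tuples when they share an index. Then $N=|\mathcal I|$, $A=3K/N$ and $D+1\le r^2N/m$, so
\begin{equation}\label{eq:cum}
|\kappa_\ell|\le\ell!\,C^\ell m^{1-\ell}.
\end{equation}
A proportion $O(1/m)$ of the tuples have a repeated index. Among pairs of tuples, a proportion $r^2/m+O(m^{-2})$ share one index and have no other repetition, and each such pair contributes the covariance $\sigma^2/r^2$. The remaining pairs that share an index have proportion $O(m^{-2})$. Hence
\begin{equation}\label{eq:cum12}
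\Bigl|\kappa_1-\int h\,\dt P^{\otimes r}\Bigr|\le C/m,\qquad|m\kappa_2-\sigma^2|\le C/m,\qquad\sigma^2\le C .
\end{equation}

\emph{Step 2: Lipschitz bounds.} Let $\Xi(P,h)$ be bounded by $B$, and suppose that it is a polynomial of degree at most $q$ along line segments in each argument. Markov's polynomial inequality states that a polynomial of degree $q$ bounded by $B$ on an interval of length $l$ has derivative at most $2q^2B/l$ there. Let $|h|,|h'|\le K$. Applying the inequality along $h+xK(h'-h)/\|h'-h\|_\infty$ for $x\in[0,2]$ gives
\[
|\Xi(P,h)-\Xi(P,h')|\le q^2B\|h-h'\|_\infty/K .
\]
With $p=\TV(P,P')$, we can write $P=(1-p)P_*+pP_1$ and $P'=(1-p)P_*+pP_2$ for probability measures $P_*,P_1,P_2$. Applying the inequality on the segments from $P_*$ to $P_1$ and to $P_2$ gives $|\Xi(P,h)-\Xi(P',h)|\le4q^2Bp$. Now $\kappa_\ell$ has degree at most $r\ell$, and the expressions in \eqref{eq:cum12} have degree at most $2r$. So the bounds in \eqref{eq:cum} and \eqref{eq:cum12} are also Lipschitz constants with respect to $\rho$, after multiplication by $C\ell^2$ and $C$ respectively.

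\emph{Step 3: summation.} For small $t_0$, the cumulant series converges on the complex disc of radius $2t_0m$ by \eqref{eq:cum}. Its exponential equals the moment generating function there, by analytic continuation. Thus
\[
\mathcal E=\Bigl(\kappa_1-\int h_\theta\,\dt P_\theta^{\otimes r}\Bigr)-\frac t2(m\kappa_2-\sigma^2)+\sum_{\ell\ge3}\frac{(-\omega)^{\ell-1}\kappa_\ell}{\ell!},
\]
whose Lipschitz constant is at most $C/m+\sum_{\ell\ge3}\ell^2C^\ell t^{\ell-1}\le C(m^{-1}+t^2)$.
\end{proof}

In the next two lemmas, $\phi$ is any measurable map into $\mathcal H$ with $\|\phi(u)-\phi(u')\|^2\le\zeta$ for all $u,u'$. For an integer $j\ge0$ and a probability measure $Q$, put
\begin{gather*}
G_j(Q)=\tfrac12\log\det(I+j\Sigma_Q),\qquad \tp=\phi-\mu_Q,\qquad T=(I+j\Sigma_Q)^{-1},\\
\psi_u(u')=\langle\tp(u'),T\tp(u)\rangle,\qquad q(u)=\psi_u(u).
\end{gather*}
Then $\tr\Sigma_Q\le\zeta/2$, so the determinant is well defined and $0\le G_j\le j\zeta/4$. Also $|\psi|\le\zeta$, and $\psi$ has $Q$-mean zero in each argument. Since $jT\Sigma_QT+T^2=T$,
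\begin{equation}\label{eq:pyth}
j\int\psi_u^2\,\dt Q+\|T\tp(u)\|^2=q(u)\le\zeta .
\end{equation}
Finally, $G_{j+1}(Q)-G_j(Q)=\frac12\log\det(I+T\Sigma_Q)$ and $\tr(T\Sigma_Q)=\int q\,\dt Q$, so
\begin{equation}\label{eq:incr}
0\le\tfrac12\int q\,\dt Q-\{G_{j+1}(Q)-G_j(Q)\}\le\zeta^2 .
\end{equation}

\begin{lemma}\label{lem:det}
For all $Q$ and $Q'$, we have $|G_j(Q')-G_j(Q)|\le\frac12j\zeta\,\TV(Q,Q')$ and
\[
-j\zeta\,\KL(Q'\|Q)\le G_j(Q')-G_j(Q)-\frac j2\int q\,\dt(Q'-Q)\le0 .
\]
\end{lemma}

\begin{proof}
For $x\in(0,1)$ let $Q_x=(1-x)Q+xQ'$, $f=\dt(Q'-Q)/\dt Q_x$ and $\chi_x=\int f^2\dt Q_x$, and define $\tp,T,\psi,q$ from $Q_x$. The first two derivatives of $\Sigma_{Q_x}$ are $\int\tp\otimes\tp\,\dt(Q'-Q)$ and $-2v\otimes v$, where $v=\mu_{Q'}-\mu_Q=\int f\tp\,\dt Q_x$. The first derivative of $G_j(Q_x)$ is therefore $\frac j2\int q\,\dt(Q'-Q)$. As $0\le q\le\zeta$, this gives the first claim. Next,
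\[
-\frac{\dt^2}{\dt x^2}G_j(Q_x)=\frac{j^2}2\iint f(u)f(u')\psi_u(u')^2\,Q_x(\dt u)Q_x(\dt u')+j\langle v,Tv\rangle .
\]
The double integral is a squared Hilbert--Schmidt norm, so both terms are nonnegative. The first is at most $j\zeta\chi_x/2$, by $2f(u)f(u')\le f(u)^2+f(u')^2$ and \eqref{eq:pyth}. So is the second, because $\|v\|^2\le\chi_x\tr\Sigma_{Q_x}$. Taylor's formula and the identity $\int_0^1(1-x)\chi_x\,\dt x=\KL(Q'\|Q)$ complete the proof.
\end{proof}

\begin{lemma}\label{lem:mf}
Let $u_1,u_2,\dots$ be i.i.d.\ from $P$. For $z\in\mathcal H$ define
\[
Z_j(z)=\E\exp\Bigl\{-\tfrac12\Bigl\|\sum_{i\le j}\phi(u_i)-z\Bigr\|^2\Bigr\},\qquad
\mathcal F_j(Q,z)=j\KL(Q\|P)+\tfrac12\|j\mu_Q-z\|^2+G_j(Q),
\]
and let $\Phi_j(z)$ be the infimum of $\mathcal F_j(Q,z)$ over all $Q$ with $\KL(Q\|P)<\infty$. Then
\[
|\log Z_m(z)+\Phi_m(z)|\le3m\zeta^2 .
\]
\end{lemma}

\begin{proof}
We use the Gibbs variational formula $-\log\int e^{-f}\dt P=\min_Q\{\KL(Q\|P)+\int f\,\dt Q\}$.

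\emph{Step 1: reduction.} Let $M=\inf_Q\{m\KL(Q\|P)+\frac12\|m\mu_Q-z\|^2\}$. Apply the variational formula to $P^{\otimes m}$. If $\nu$ is a law of $u_{1:m}$ with average marginal $Q$, then $\KL(\nu\|P^{\otimes m})\ge m\KL(Q\|P)$, so Jensen's inequality gives $-\log Z_m\ge M$. Product measures give $-\log Z_m\le M+m\zeta/4$. Since $\Phi_m$ lies in the same interval, the lemma holds when $\zeta>1/2$.

Now let $\zeta\le1/2$. We have $\Phi_0=-\log Z_0$ and $Z_{j+1}(z)=\int Z_j(z-\phi)\,\dt P$. By induction it suffices to show, for each $j$ and $z$, that
\begin{equation}\label{eq:V}
V:=-\log\int e^{-\Phi_j(z-\phi)}\dt P=\min_{Q'}\Bigl\{\KL(Q'\|P)+\int\Phi_j(z-\phi)\,\dt Q'\Bigr\}
\end{equation}
is within $3\zeta^2$ of $\Phi_{j+1}(z)$.

\emph{Step 2: upper bound on $V$.} Fix $Q$. Take $Q'=Q$ in \eqref{eq:V}, and bound $\Phi_j(z-\phi(u))$ by using the probability measure $Q_u=(1-\psi_u)Q$. Since $\int Q_u\,Q(\dt u)=Q$,
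\[
\int\KL(Q_u\|P)\,Q(\dt u)=\KL(Q\|P)+\int\KL(Q_u\|Q)\,Q(\dt u),
\]
and Lemma \ref{lem:det} gives $\int G_j(Q_u)\,Q(\dt u)\le G_j(Q)$. The second derivative of $x\log x$ is at most $1+2\zeta$ for $x\ge1-\zeta$. Hence $j\KL(Q_u\|Q)\le\frac j2\int\psi_u^2\,\dt Q+\zeta^2$, by \eqref{eq:pyth}. Moreover,
\[
j\mu_{Q_u}+\phi(u)-z=(j+1)\mu_Q-z+T\tp(u),
\]
and the last term has $Q$-mean zero. Adding these contributions and using \eqref{eq:pyth} and \eqref{eq:incr},
\begin{align*}
V&\le(j+1)\KL(Q\|P)+\tfrac12\|(j+1)\mu_Q-z\|^2+G_j(Q)+\tfrac12\int q\,\dt Q+\zeta^2\\
&\le\mathcal F_{j+1}(Q,z)+2\zeta^2 .
\end{align*}

\emph{Step 3: lower bound on $V$.} Let $Q'$ attain the minimum in \eqref{eq:V}, and let $\iota>0$. Choose $Q_u$ such that $\mathcal F_j(Q_u,z-\phi(u))\le\Phi_j(z-\phi(u))+\iota$, with $Q_u=Q'$ if $j=0$. The choice can be made measurable and countably valued, because $\mathcal H$ is separable and $\mathcal F_j(Q,\cdot)$ is locally Lipschitz uniformly in $Q$. Put
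\[
Q=\frac1{j+1}\Bigl\{Q'+j\int Q_u\,Q'(\dt u)\Bigr\},
\]
and define $\tp,T,\psi,q$ from this $Q$. We bound the three parts of $\mathcal F_j$ separately. For the entropy,
\[
\KL(Q'\|P)+j\int\KL(Q_u\|P)\,Q'(\dt u)\ge(j+1)\KL(Q\|P)+j\int\KL(Q_u\|Q)\,Q'(\dt u),
\]
the difference being $\KL(Q'\|Q)$. For the quadratic part, write $j\mu_{Q_u}+\phi(u)-z=(j+1)\mu_Q-z+w_u$, where $w_u=j(\mu_{Q_u}-\mu_Q)+\tp(u)$ has $Q'$-mean zero. The cross term then integrates to zero, and
\[
\tfrac12\|w_u\|^2\ge\langle w_u,T\tp(u)\rangle-\tfrac12\|T\tp(u)\|^2=j\int\psi_u\,\dt Q_u+q(u)-\tfrac12\|T\tp(u)\|^2 .
\]
For the determinant, Lemma \ref{lem:det} and the identity $j\int(Q_u-Q)\,Q'(\dt u)=Q-Q'$ give
\[
\int G_j(Q_u)\,Q'(\dt u)\ge G_j(Q)+\tfrac12\int q\,\dt(Q-Q')-j\zeta\int\KL(Q_u\|Q)\,Q'(\dt u).
\]
We collect the terms that still involve $Q_u$. By the variational formula,
\begin{align*}
j(1-\zeta)\KL(Q_u\|Q)+j\int\psi_u\,\dt Q_u&\ge-j(1-\zeta)\log\int e^{-\psi_u/(1-\zeta)}\dt Q\\
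&\ge-\frac j2\cdot\frac{1+2\zeta}{1-\zeta}\int\psi_u^2\,\dt Q\ge-\frac j2\int\psi_u^2\,\dt Q-3\zeta^2 .
\end{align*}
Here we used $e^x\le1+x+\frac12x^2(1+|x|)$ for $|x|\le1$, then $(1+2\zeta)/(1-\zeta)\le1+6\zeta$ and \eqref{eq:pyth}. By \eqref{eq:pyth} again, adding $q(u)-\frac12\|T\tp(u)\|^2$ to the right side gives $\frac12q(u)-3\zeta^2$. After integration against $Q'$, the term $\frac12\int q\,\dt Q'$ cancels with the one from the determinant. Therefore
\[
V+\iota\ge(j+1)\KL(Q\|P)+\tfrac12\|(j+1)\mu_Q-z\|^2+G_j(Q)+\tfrac12\int q\,\dt Q-3\zeta^2 ,
\]
which is at least $\Phi_{j+1}(z)-3\zeta^2$ by \eqref{eq:incr}. Let $\iota\to0$.
\end{proof}

To obtain \eqref{eq:mf}, apply Lemma \ref{lem:mf} to the map $\sqrt{2\omega}\,\phi/m$, with $z=\sqrt{2\omega}\,\hat\mu_n$ and $\zeta=8Kt/m$.

\subsection{Main Results}

Put $B(\theta)=(\Lt-\MD_n)(\theta)-(\Lt-\MD_n)(\theta_0)$, so that $\dt\Pb\propto e^{-\omega B}\dt\Pi_n$. Since $1/m\le t$, Lemma \ref{lem:exp} gives
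\begin{equation}\label{eq:B}
|B(\theta)|\le Ct\rho(\theta,\theta_0)\qquad\text{for }t\le t_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We have $|B|\le R/4+b$ with $b=Ct^{1/(1-\alpha)}$. For $t\le t_0$ this follows from \eqref{eq:B} and Young's inequality, and for $t>t_0$ it follows from $|B|\le4K$. Thus
\[
\int e^{\omega R/4}\dt\Pb\le e^{2\omega b}\,\frac{\int e^{\omega R/2}\dt\Pi_n}{\int e^{-\omega R/4}\dt\Pi_n}\le e^{2\omega b}\Bigl(\int e^{\omega R/2}\dt\Pi_n\Bigr)^{3/2},
\]
by Jensen's inequality for $x\mapsto x^{-1/2}$. This is the second inequality of the theorem. The first is Jensen's inequality.

For (a) and (b), we use a localised PAC-Bayes argument in the manner of \citet{catoni}. Write
\[
\frac{\omega\epsilon^\star}2=\log\int e^{-\omega(\MD_n-\MD)-\omega R/2}\dt\Pi-\log\int e^{-\omega(\MD_n-\MD)-\omega R}\dt\Pi .
\]
In case (a), the first logarithm has expectation at most $K\omega^2/n$. By Jensen's inequality under the measure proportional to $e^{-\omega R}\Pi$, the second has expectation at least $\log\int e^{-\omega R}\dt\Pi\ge-2\omega\epsilon$. In case (b), Young's inequality gives $\xi_ns\le R/4+C\xi_n^{1/(1-\alpha)}$, so
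\[
\frac{\omega\epsilon^\star}2\le C\omega\xi_n^{1/(1-\alpha)}+\log\frac{\int e^{-\omega R/4}\dt\Pi}{\int e^{-5\omega R/4}\dt\Pi}.
\]
Both integrals are of exact order $\omega^{-\alpha d}$, by parts (i) and (ii) of Assumption \ref{ass:2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Part (i) follows from Theorem \ref{thm:upper}(b) and Markov's inequality. For (ii), let $F=\Lt-\Lt(\theta_0)$ and take $t_1\le t_0$. By Lemma \ref{lem:exp} and the assumptions,
\begin{equation}\label{eq:F}
|F-R|\le C(\xi_n+t)s,\qquad
\bigl|F-R+\tfrac t2g^\top(\theta-\theta_0)\bigr|\le C\bigl[\xi_n+t\{\varsigma(s)+t+\omega^{-1}\}\bigr]s .
\end{equation}
It suffices to find a ball $\mathcal B\subset\{s\le1/K\}$ of radius $\asymp\epsilon_n$ such that
$\omega(\sup_{\mathcal B}F-\inf_{s\le c_n\epsilon_n}F)\le O_P(1)$. Indeed, comparing the masses of the two balls then gives $\Pb(s\le c_n\epsilon_n)=O_P(c_n^d)$. Passing to subsequences, we may assume that $\omega t^{1/(1-\alpha)}$ is either bounded or divergent.

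\emph{Bounded case.} Either alternative in (ii) gives $\omega=O(n^{1/(2-2\alpha)})$. So $\epsilon_n\asymp\omega^{-\alpha}$ and $\omega^{1-\alpha}(\xi_n+t)=O_P(1)$. By \eqref{eq:F}, $\omega|F|=O_P(1)$ uniformly on $\mathcal B=\{s\le\omega^{-\alpha}/K\}$, which eventually contains the smaller ball.

\emph{Divergent case.} Now $\omega\to\infty$, and either alternative gives $t\sqrt n\to\infty$. So $\xi_n=o_P(t)$ and $\epsilon_n\asymp t^{\alpha/(1-\alpha)}$. Let $x=c\,t^{\alpha/(1-\alpha)}$, and let $\mathcal B$ have centre $\theta_0+xg/\|g\|$ and radius $x/2$. On $\mathcal B$ we have $s\le2x$, $R\le Cc^{(1-\alpha)/\alpha}tx$ and $g^\top(\theta-\theta_0)\ge\|g\|x/2$. Take $c$ and $t_1$ small. With probability tending to one, \eqref{eq:F} then gives $F\le-\|g\|tx/8$ on $\mathcal B$, and $F\ge-Cc_ntx$ on $\{s\le c_n\epsilon_n\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bvm}]
Put $v=\sqrt\omega(\theta-\theta_0)$. By Theorem \ref{thm:upper}(b),
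\begin{equation}\label{eq:tail}
\int e^{\|v\|^2/(2K)}\dt\Pi_n\le\int e^{\omega R/2}\dt\Pi_n=O_P(1).
\end{equation}
If $\dt\Pb\propto f\,\dt\Pi_n$, then $\TV(\Pb,\Pi_n)\le\int|f-1|\,\dt\Pi_n$. For (i) we may assume $\tau\le t_0$, so that $t\le t_0$. Then $|\omega B|\le C\tau\|v\|$ by \eqref{eq:B}. Hence $|e^{-\omega B}-1|\le C\tau e^{\|v\|^2/(2K)}$, and (i) follows.

In (ii) we have $t\to0$. Lemma \ref{lem:exp} and Assumption \ref{ass:3} give $-\omega B=\frac\tau2g^\top v+o_P(1)$ uniformly for bounded $v$. Since $|\omega B|\le C\|v\|$, \eqref{eq:tail} shows that $\int_{\|v\|>M}e^{-\omega B}\dt\Pi_n$ is small in probability for large $M$, uniformly in $n$. So $\Pb$ is within $o_P(1)$ of the tilt of $N(X_n,H^{-1})$ by $e^{\tau g^\top v/2}$, which is the stated normal law.

In (iii), the set $\{\|v\|\le\sqrt\tau\}$ has $\Pi_n$-mass tending to one by \eqref{eq:tail}. Its $\Pb$-mass tends to zero by Theorem \ref{thm:sharp}(ii), because $\epsilon_n\ge\tau/\sqrt\omega$.
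\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
\emph{Step 1: representation.} By \eqref{eq:mf} and Lemma \ref{lem:det},
\begin{equation}\label{eq:rep}
-\log W(\theta)=\inf_Q\{m\KL(Q\|P_\theta)+\omega\|\mu_Q-\hat\mu_n\|^2+\Gamma(Q)\}+O(t^2/m),
\end{equation}
where $\Gamma$ is free of $\theta$, $|\Gamma|\le Ct$ and $|\Gamma(Q)-\Gamma(Q')|\le Ct\,\TV(Q,Q')$. For the U-statistic, put $\omega'=\omega m/(m-1)$ and $f=\omega'\|\phi-\hat\mu_n\|^2/m^2$. Then
\[
\omega\MD_{m,n}=\omega'\Bigl\|\frac1m\sum_j\phi(u_j)-\hat\mu_n\Bigr\|^2-\sum_jf(u_j).
\]
Lemma \ref{lem:mf} with $P\propto e^fP_\theta$ gives \eqref{eq:rep} with $\omega'$ in place of $\omega$, and with $-m\int f\,\dt Q$ added to $\Gamma$. This term has the same three properties, and $\omega\le\omega'\le2\omega$, so the argument below covers both estimators.

Write $\delta_\theta=\mu_\theta-\hat\mu_n$, $\xi=\|\hat\mu_n-\mu_0\|$ and $D=\|\delta_{\theta_0}\|\le\min\{C,\Delta+\xi\}$. Put
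\[
a=\frac\omega{1+t}\ge\frac12,\qquad Y=\frac1a+(1+t)\xi^2+\frac{t^2\Delta^2}{1+t}+\frac{t^2}{m^2}.
\]
We show that there is a number $w_0$, free of $\theta$, such that
\begin{equation}\label{eq:sand}
a(cs^2-CY)\le-\log W(\theta)-w_0\le Ca(s^2+Y).
\end{equation}
By Pinsker's inequality, $\TV(P_\theta,P_{\theta_0})$, $\|\mu_\theta-\mu_{\theta_0}\|$ and $\|\Sigma_\theta-\Sigma_{\theta_0}\|$ are all at most $Cs$.

\emph{Step 2: the case $t\le t_*$, for a small constant $t_*$.} By \eqref{eq:rep}, $-\log W=\omega\Lambda+O(t)$, where
\[
\Lambda(\theta)=\|\delta_\theta\|^2+\inf_Q\Bigl\{t^{-1}\KL(Q\|P_\theta)+\int\chi\,\dt Q+\|\mu_Q-\mu_\theta\|^2\Bigr\},\qquad\chi=2\langle\delta_\theta,\phi-\mu_\theta\rangle .
\]
The function $\chi$ is bounded by $C\|\delta_\theta\|\le C$, and under $P_\theta$ it has mean zero and variance $\sigma_n^2(\theta)$. Dropping the last term bounds the infimum below by $-t^{-1}\log\int e^{-t\chi}\dt P_\theta$. Choosing $Q=(1-t\chi)P_\theta$ bounds it above. Taylor expansion of these two bounds gives
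\begin{equation}\label{eq:Lam}
\Lambda(\theta)=\MD_n(\theta)-\tfrac t2\sigma_n^2(\theta)+O(t^2\|\delta_\theta\|^2).
\end{equation}
We have $\|\delta_\theta\|\le D+Cs$, and \eqref{eq:kernelid} gives $|\sigma_n^2(\theta)-\sigma_n^2(\theta_0)|\le Cs(D+s)$. Therefore
\[
\Lambda(\theta)-\Lambda(\theta_0)=R(\theta)+O\{\xi s+ts(D+s)+t^2D^2\}.
\]
For small $t_*$, the error is at most $R/2+C(\xi^2+t^2D^2)\le R/2+CY$. As $a\asymp\omega$, this proves \eqref{eq:sand}.

\emph{Step 3: the case $t>t_*$.} Now $a\asymp m$, and we take $w_0=\Gamma(P_{\theta_0})$. Choosing $Q=P_{\theta_0}$ in \eqref{eq:rep} gives $-\log W-w_0\le m(Ks^2+tD^2+Ct^2/m^2)$, which is the upper bound. For the lower bound, fix $Q$ and put $x_1=\TV(Q,P_\theta)$ and $x_2=\|\mu_Q-\hat\mu_n\|$. Since $s^2\le KR\le K\|\mu_\theta-\mu_0\|^2$, the triangle inequality gives $s\le C(x_1+x_2+\xi)$. By Pinsker's inequality, the objective in \eqref{eq:rep} exceeds $w_0$ by at least
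\[
2mx_1^2+t_*mx_2^2-Ct(x_1+s)\ge cms^2-Cm\xi^2-Ct^2/m .
\]
This proves \eqref{eq:sand}.

\emph{Step 4: integration.} By Jensen's inequality and \eqref{eq:sand},
\[
\frac{ca}2\int s^2\,\dt\Pb\le\log\int e^{cas^2/2}\,\dt\Pb\le CaY+\log\frac{\int e^{-cas^2/2}\,\dt\Pi}{\int e^{-Cas^2}\,\dt\Pi}\le CaY ,
\]
because both prior integrals are of exact order $a^{-d/2}$ and $aY\ge1$. Since $\E_0\xi^2\le K/n$, we have $\E_0Y\le C\ve^2$. Together with $s^2\le KR\le4K^2$, this proves the first claim.

Finally, let $\Delta=0$ and $\omega\le n$. We may assume that $t$ is small. Here $\|\delta_\theta\|^2\le2R+2\xi^2$, so \eqref{eq:Lam} gives $|\log W+\omega\MD_n|\le Ct(1+\omega R+\omega\xi^2)$. Hence $|We^{\omega\MD_n}-1|\le Ct\,e^{\omega R/2+\omega\xi^2}$. Assumption \ref{ass:4} implies Assumptions \ref{ass:1} and \ref{ass:2}, by \eqref{eq:kernelid} and Pinsker's inequality. So \eqref{eq:tail} applies, and $\TV(\Pb,\Pi_n)=O_P(t)$.
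\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
For a kernel score, $W(\theta)$ is the integral of $\prod_jp_\theta(u_j)$ against a positive weight that is free of $\theta$. By H\"older's inequality, $\log W+mK\|\theta\|^2/2$ is convex on the ball. Thus
\[
W(\theta+v)+W(\theta-v)\ge e^{-mK\|v\|^2/2}W(\theta).
\]
Let $J=\lfloor1/(4Kx\sqrt m)\rfloor$; the claim is trivial if $J=0$. Take parallel vectors $v_i$ of length $2ix$, for $1\le i\le J$. The translates of $\{s<x\}$ by $\pm v_i$ are disjoint and lie in $\{s\le1/K\}$. Each pair of translates has mass at least $\Pb(s\le x)/(eK^2)$. Hence $\Pb(s\le x)\le eK^2/J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Call the four terms of \eqref{eq:rate} $\ve_1,\dots,\ve_4$, and put $\bar\ve_i=\min\{1,\ve_i\}$. For each $i$ we give an example whose risk $\E_0\int s^2\dt\Pb$ is at least $c\bar\ve_i^2$. We treat $i=1$, then $i=4$, then $i=2,3$. For a large absolute constant $A$ we may assume that
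\begin{equation}\label{eq:dom}
\bar\ve_4\ge A\ve_1\ \text{ when }i=4,\qquad\bar\ve_i\ge A(\ve_1+\ve_4)\ \text{ when }i=2,3,
\end{equation}
since otherwise an earlier example suffices.

In all examples the prior is uniform on $\Theta=[\frac12-\eta,\frac12+\eta]$, where $\eta\le1/4$ is a small absolute constant, and $\theta_0=1/2$. An observation has two real coordinates $(a,b)$, which are independent Bernoulli$(\theta)$ variables under $P_\theta$. The sample space is the union of the supports of the model and the data. In each case $s^2\le R\le2s^2$ and the kernel is bounded by an absolute constant, so Assumption \ref{ass:4} holds. Let $z_1,z_2$ be the observed means of the two coordinates, let $\bar a$ be the mean of $m$ Bernoulli$(\theta)$ variables, and put
\[
w_\gamma(\theta;z)=\E\exp\{-m\gamma(\bar a-z)^2\}.
\]
We use the following criterion, in which $0<x\le\eta$. Suppose that, with probability at least $1/16$, the infimum of $W$ over one component of $\{x/2\le s\le x\}$ is at least $c\sup_{s\le x/4}W$. Then $\Pb(s>x/4)\ge c$ on that event, and the risk is at least $cx^2$.

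\emph{Step 1: the term $\ve_1$.} Take the kernel $aa'$, and let every observation equal $(\frac12,\frac12)$. If $t\ge1$, then $\ve_1\le\sqrt{2/m}$ and Proposition \ref{prop:spread} applies. If $t\le1$, then $\ve_1\le\sqrt{2/\omega}$, and Jensen's inequality gives $e^{-\omega s^2-1/4}\le W\le1$. The criterion holds with $x=\eta/\sqrt\omega$.

\emph{Step 2: the term $\ve_4$.} Attach to each observation an independent label $l$, uniform on $\{1,\dots,N\}$. Take the kernel $aa'+bb'\mathbf 1\{l=l'\}$, and draw the data from $P_{1/2}$. As $N\to\infty$, the simulated labels are distinct from each other and from the observed labels with probability tending to one. So for large $N$, apart from a factor free of $\theta$, $W$ is within a factor $2$ of
\[
W_\infty(\theta)=w_t(\theta;z_1)\,(1-\theta+\theta e^{-\ve_4})^m ,
\]
uniformly in $\theta$ and the data. Let $\nu$ be the law of $\bar a$ tilted by $e^{-\omega(\bar a-z_1)^2}$. Then $\partial_\theta\log w_t=m(\E_\nu\bar a-\theta)/\{\theta(1-\theta)\}$. Tilting a variable by a decreasing function of itself lowers its mean, so $\E_\nu(\bar a-z_1)^2\le(\theta-z_1)^2+1/m$. Hence $\E_\nu\bar a-\theta\le2(z_1-\theta)_++m^{-1/2}$. On the event $z_1\le1/2$, which has probability at least $1/2$, we obtain
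\[
\partial_\theta\log W_\infty\le Cm(s+m^{-1/2})-m\bar\ve_4/2 .
\]
By \eqref{eq:dom} and $\ve_1\ge m^{-1/2}$, the function $W_\infty$ is decreasing on $\{s\le x\}$ for $x=c\bar\ve_4$. The criterion applies.

\emph{Step 3: the terms $\ve_2$ and $\ve_3$.} Let $\lambda=1/(2+2t)$ and take the kernel $aa'+\lambda bb'$, so that $W=w_t(\theta;z_1)\,w_{\lambda t}(\theta;z_2)$. For $\theta,z\in\Theta$ define
\[
\ell_\gamma(\theta;z)=\min_{p\in[0,1]}\{\mathrm{kl}(p,\theta)+\gamma(p-z)^2\},
\]
where $\mathrm{kl}$ is the Bernoulli divergence. The objective has second derivative at least $4$, and its minimiser $p_*$ lies between $\theta$ and $z$. The determinant term in \eqref{eq:mf} is $\frac12\log\{1+2\gamma p(1-p)\}$. It is $\gamma$-Lipschitz in $p$, so freezing it at $p_*$ changes the infimum by $O(\gamma^2/m)$. Its value at $p_*\in\Theta$ is $\frac12\log(1+\gamma/2)+O(1)$. Therefore, if $z_1,z_2\in\Theta$,
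\begin{equation}\label{eq:Psi}
-\log W=\Psi+\text{const}+O(1+t^2/m),\qquad\Psi(\theta)=m\ell_t(\theta;z_1)+m\ell_{\lambda t}(\theta;z_2).
\end{equation}
The minimiser satisfies $\operatorname{logit}p_*-\operatorname{logit}\theta=-2\gamma(p_*-z)$. By the mean value theorem, $\theta-p_*=2\gamma v(\theta-z)/(1+2\gamma v)$, where $v=p'(1-p')$ for some $p'$ between $p_*$ and $\theta$. Here $v=\frac14+O(\eta^2)$ and $|v-\theta(1-\theta)|\le2\eta|p_*-\theta|\le C\eta^2\min\{\gamma,1\}$. Thus
\[
\partial_\theta\ell_\gamma=\frac{\theta-p_*}{\theta(1-\theta)}=\frac{2\gamma(\theta-z)}{1+\gamma/2}\bigl\{1+O(\eta^2\min\{\gamma,1\})\bigr\}.
\]
It follows that $\Psi'=2\omega\{A_1(\theta-z_1)+\lambda A_2(\theta-z_2)\}$, where $A_1$ and $A_2$ equal $(1+t/2)^{-1}$ and $(1+\lambda t/2)^{-1}$ up to factors $1+O(\eta^2\lambda t)$. The difference of these two leading terms is at least $2\lambda t/5$. So for small $\eta$,
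\[
0<A_1\le C\lambda,\qquad\tfrac12\le A_2\le2,\qquad A_2-A_1\ge\lambda t/5 .
\]

For $i=3$, put $\delta=\min\{\eta,\Delta/\sqrt{2\lambda}\}$ and let every observation equal $(\frac12-\lambda\delta,\frac12+\delta)$. Then $\theta_0=1/2$, and the squared MMD to the model is $\lambda(1+\lambda)\delta^2\le\Delta^2$. We get $\Psi'\le2\lambda\omega(Cs-\lambda t\delta/5)$. Moreover $\lambda t\delta=\min\{\eta\lambda t,\ve_3/2\}\ge c\bar\ve_3$, because $\bar\ve_3\le\min\{1,t\}\le4\lambda t$.

For $i=2$, put $\delta=\min\{\eta/4,(\lambda n)^{-1/2}\}\ge c\bar\ve_2$. Let the observations be $(\frac12,\frac12\pm\delta\sqrt n)$ with independent fair signs. The MMD to the model is zero, and $\lambda b^2\le4$ on the sample space. By the Paley--Zygmund and Chebyshev inequalities and symmetry, $z_2-\frac12\in[\delta/2,4\delta]$ with probability at least $\frac12(\frac3{16}-\frac1{16})=\frac1{16}$. On this event $\Psi'\le2\lambda\omega(Cs-\delta/4)$.

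In both cases $\Psi'\le-c\lambda\omega x$ on $\{s\le x\}$, where $x=c\bar\ve_i$. Since $\lambda\omega=1/(2\ve_1^2)$, the values of $\Psi$ on $[\frac12+\frac x2,\frac12+x]$ are below its values on $\{s\le x/4\}$ by at least $c\bar\ve_i^2/\ve_1^2$. On the other hand,
\[
\ve_1^2(1+t^2/m)=\ve_1^2+\ve_4^2+\ve_4/m\le2(\ve_1^2+\ve_4^2).
\]
By \eqref{eq:dom}, the gain exceeds twice the error in \eqref{eq:Psi}, and the criterion applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
The conditions of Section \ref{sec:applic} hold. Under $P_\theta$, the variable $p_\theta^\beta(u)$ has the law of $\theta^{-\beta}X$, where $X$ is bounded and nondegenerate and its law is free of $\theta$. So $g=-2\beta\Var X\ne0$. Passing to subsequences, we may assume that $t\le t_1$ throughout or that $t>t_1$ throughout.

Suppose $t\le t_1$. In (i), $t$ is bounded away from zero and Theorem \ref{thm:sharp}(ii) applies. In the first claim of (ii), we may assume that $t\sqrt n$ diverges or is bounded, and in the latter case $\omega=tm=o(n)$. So Theorem \ref{thm:sharp}(ii) applies again, with $\epsilon_n\ge m^{-1/3}\gg n^{-1/2}$.

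Suppose $t>t_1$. The tilted mean $M(x)=\E[Xe^{-xX}]/\E[e^{-xX}]$ is strictly decreasing, so
\[
(\Lt-\MD_n)'(\theta)=\beta\theta^{-\beta-1}\{M(0)-M(t\theta^{-\beta})\}\ge c\qquad\text{on }\Theta .
\]
Also $\MD_n'\to\MD'$ uniformly in probability, and $\MD'(1)=0$. With probability tending to one, $W$ is therefore decreasing on a fixed interval around $1$. This gives $\Pb(|\theta-1|\le c_n)\le Cc_n$, which proves both negative claims. The last claim of (ii) is Theorem \ref{thm:sharp}(i).
\end{proof}

\end{document}
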